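\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\htau}{\widehat\tau}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{\bf Short Proofs of Well-Posedness and Ergodicity\\
for a Traffic Model with Random Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the two-fluxes model of stop-and-go waves proposed by Bressan and
Kanale Suresha. Short proofs are given of its two principal results: each sequence of spike
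locations determines exactly one solution, and the resulting Markov process converges
exponentially to a unique stationary distribution. Both proofs use a primitive of the density.
The shocks enclosing a spike are the two zeros of a concave function, so no fixed
point argument is needed. An isolated spike raises the primitive by a fixed amount, and
thereby erases the initial data.
\end{abstract}

\section{Introduction}

In the LWR model \cite{LW,R} the density of cars obeys a scalar conservation law. By the
maximum principle, nearly uniform traffic then stays nearly uniform. To allow stop-and-go waves
to form, Bressan and Kanale Suresha \cite{BK} consider $L$-periodic solutions of
\begin{equation}\label{law}
u_t+F(u)_x=0,\qquad\qquad
F=\begin{cases} f&\text{where } u_x\geq-\delta,\\ g&\text{where } u_x<-\delta.\end{cases}
\end{equation}
Here $\delta\geq0$ is a given threshold, and the fluxes satisfy the following hypothesis.
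\begin{itemize}
\item[{\bf (A1)}] {\it There are constants $\alpha>0$ and $\beta\geq\beta^*>0$ such that
$g(u)=\frac\beta2u(\alpha-u)$, while $f\in\mathcal C^2([0,\alpha])$ and $f''\leq-\beta^*$.
The difference $f-g$ is positive on $]0,\alpha[$ and vanishes, together with its first
derivative, at $0$ and $\alpha$.}
\end{itemize}
At a point $(t_j,X_j)$ where the flux is $f$, one can insert a {\it spike}. This is the
centered rarefaction
\begin{equation}\label{fan}
v(t,x)=\frac\alpha2-\frac{x-X_j}{\beta(t-t_j)}\,,
\end{equation}
joined to the surrounding solution by two upward shocks. In the stochastic model the $t_j$ form
a Poisson process of rate $\lambda>0$. The $X_j$ are uniform on $[0,L]$, and independent of each
other and of the times.

The main theorem of \cite{BK}, Theorem~2.1 there, states that every sequence $(t_j,X_j)$
determines a unique global solution. That paper culminates in Theorems 8.2 and 8.3, which state
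that for $\delta>0$ the process has a unique stationary distribution and converges to it. Our
purpose is to give simpler, self-contained proofs of these theorems. There are three changes.
\begin{itemize}
\item In \cite{BK} the shocks of a new spike are found by Picard iteration for a singular ODE, in a
weighted space of Lipschitz curves. We observe that this ODE has a first integral which is
concave in $x$. Its sign along three lines gives both shocks at once, and also keeps the density
inside $]0,\alpha[$.
\item Loss of memory is proved in \cite{BK} by a case analysis, in which the two shocks are
confined to narrow sectors and followed until they merge. We compare the height of a
primitive of $u-u_0$ before and after the spike, $u_0$ being the mean density.
\item The expected total variation is bounded in \cite{BK} through an optimization problem and
tail estimates. For ergodicity it is enough to count the recent spikes. Doeblin's argument then
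handles discrete and continuous time together.
\end{itemize}

Solutions are constructed in Section~\ref{s2}. Section~\ref{s3} describes the effect of an
isolated spike, and Section~\ref{s4} deduces ergodicity. Section~\ref{s5} has some final comments.

Conservation laws with a discontinuous, gradient-dependent flux of this kind were introduced by
Amadori, Bressan and Shen \cite{ABS1,ABS2}, and adapted to traffic in \cite{BBP}. In
\cite{ABS2,BBP} the interfaces are obtained by solving ODEs. The use of a primitive goes back to
Hopf and Lax \cite{Ho,La}. In traffic theory, locating shocks where two cumulative vehicle
counts agree is Newell's method \cite{N}. From \cite{BK} we keep the construction by successive
restarts, the idea of using one spike between two quiet periods, and the use of mass conservation
to locate the last shock. The height comparison in Section~\ref{s3} is close to the regeneration
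argument for the Burgers equation with Poisson forcing; see Bakhtin \cite{Ba} and the ``small-noise
zones'' of Dunlap \cite[Section~1.2]{D}. There the gain in height is prescribed by the forcing.
Here it has to be produced by the gap between $f$ and $g$.

\section{Solutions with prescribed spikes}\label{s2}

Fix $u_0\in\,]0,\alpha[$. The state space is the one used in \cite{BK}.

\begin{definition}\label{d1}
The set $\cS$ of {\bf admissible profiles} consists of the $L$-periodic functions $w$ with mean
$u_0$ and $0<\inf w\leq\sup w<\alpha$ which have finitely many jumps per period, all upward,
and satisfy the following. On each {\bf cell}, i.e.~each maximal open interval without jumps, $w$ is
$\mathcal C^1$ and non-increasing. If $w_x\leq-\delta$ at one point of a cell, then $w$ is affine
on that cell.
\end{definition}

A cell is thus either {\it steep} (constant slope $<-\delta$, flux $g$) or {\it flat}
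($-\delta\leq w_x\leq0$, flux $f$).

\begin{definition}\label{d2}
Let $0<t_1<t_2<\cdots\to+\infty$ and $X_j\in[0,L]$. A {\bf solution driven by}
$(t_j,X_j)_{j\geq1}$ is a distributional solution of (\ref{law}) such that
$t\mapsto u(t,\cdot)\in\cS$ is continuous in $\mathbf L^1_{loc}$ for $t\geq0$, with the following
property. For every $s\geq0$, on some interval $]s,s+\epsilon[$ the jumps of $u$ form disjoint,
locally Lipschitz curves (the shocks), away from which $u$ is locally Lipschitz. These curves are:
\begin{itemize}
\item[(i)] one starting from each jump of $u(s,\cdot)$;
\item[(ii)] if $s=t_j$ and $u_x(s,X_j)$ exists and is $>-\delta$, two starting from $X_j$ and
enclosing the rarefaction (\ref{fan}), together with their periodic translates.
\end{itemize}
\end{definition}

This spells out the rules (I)--(II) of \cite{BK} as they are applied there: spikes appear at
the prescribed points, colliding shocks merge, and no other shocks are created. Likewise, the
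choice $F=f$ at $u_x=-\delta$ is the one made in the construction of \cite{BK};
see Remark~\ref{r2}.

\begin{theorem}\label{t1}
Let {\bf (A1)} hold and let $\delta\geq0$. For every $\bar u\in\cS$, in particular for
$\bar u\equiv u_0$, and every sequence $(t_j,X_j)_{j\geq1}$ as above, there is exactly one solution
driven by this sequence with $u(0,\cdot)=\bar u$.
\end{theorem}

We prepare the proof with two lemmas. The first says that no information enters a flat cell.

\begin{lemma}\label{l1}
In a cell which is flat during $]s,t]$, every characteristic can be traced back from time $t$ to
time $s$ without reaching the boundary of the cell.
\end{lemma}

\noindent{\bf Proof.} Let $y$ be the left endpoint, with states $u^-<u^+$. Since $F\leq f$, the
Rankine--Hugoniot condition gives
\[
\dot y=\frac{f(u^+)-F(u^-)}{u^+-u^-}\geq\frac{f(u^+)-f(u^-)}{u^+-u^-}\geq f'(u^+).
\]
As $|u_x|\leq\delta$ in the cell, the distance $d$ from $y$ to the characteristic satisfies
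$\dot d\leq\delta\|f''\|_\infty d$. Hence it stays positive backward in time. The right endpoint
is symmetric. \eop

Given an admissible profile at time $s$, extend its restriction to a cell to all of $\R$: affinely
if the cell is steep, and continuously by constants if it is flat. Then evolve it with the flux of
that cell. The data are non-increasing and the flux is concave, so the characteristics spread out
and yield a locally Lipschitz solution for all $t\geq s$. We call it the {\it branch} of the cell.
A steep branch stays affine in $x$, and (\ref{fan}) also counts as a steep branch. Along the
characteristics of a branch $v$, a zero slope stays zero, and otherwise
\begin{equation}\label{ric}
\frac d{dt}\,\frac1{|v_x|}=|F''(v)|\geq\beta^*.
\end{equation}

Given two branches $v,w$ with fluxes $F_v,F_w$, and a point $X$, define the $\mathcal C^1$
function $D$ by
\[
D_x=v-w,\qquad D_t=F_w(w)-F_v(v),\qquad D(s,X)=0.
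\]
If $v$ is the rarefaction centered at $(s,X)$, the last condition is understood within the cone
$\{0\leq v\leq\alpha\}$, where $D$ is Lipschitz. Along any curve $x=y(t)$,
\begin{equation}\label{Ddot}
\frac d{dt}D(t,y(t))=F_w(w)-F_v(v)-\dot y\,(w-v).
\end{equation}
The Rankine--Hugoniot condition therefore says precisely that $D$ is constant along the curve.

Finally, let $\ell_p(q)\doteq f(p)+f'(p)(q-p)$ be the tangent line to $f$ at $p$. Then
\begin{equation}\label{gap}
\kappa(p)\doteq\min_{q\in\R}\,\bigl\{\ell_p(q)-g(q)\bigr\}>0\qquad\text{for }0<p<\alpha.
\end{equation}
Indeed, the minimum is attained where $g'(q)=f'(p)$, hence at some $q\in\,]0,\alpha[$, and there
$\ell_p\geq f>g$.

\begin{lemma}\label{l2}
Assume that each steep branch among $v,w$ has slope $\leq-\delta$ up to time $s^*>s$.
\begin{itemize}
\item[(a)] If $0<v(s,X)<w(s,X)<\alpha$, there is a $\mathcal C^1$ curve $y(t)$, $t\in[s,s^*]$,
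starting at $X$, on which $D=0$ and $0<v<w<\alpha$.
\item[(b)] If $v$ is the rarefaction centered at $(s,X)$ and $w$ is flat, then for
$t\in\,]s,s^*]$ the function $D(t,\cdot)$ has exactly two zeros $y_1(t)<y_2(t)$. They are
$\mathcal C^1$ and tend to $X$ as $t\to s$. One has $0<w<v<\alpha$ on $y_1$ and
$0<v<w<\alpha$ on $y_2$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof. 1.} Let $v$ be steep and $w$ flat. Since $v_x\leq-\delta\leq w_x$, the
function $D(t,\cdot)$ is concave. Moreover, by (\ref{Ddot}),
\begin{align}
\dot D&=\ell_w(v)-g(v)>0&&\text{along every characteristic of $w$},\label{up}\\
\dot D&=f(w)-\ell_v(w)<0&&\text{along the two lines $\{v=\alpha\}$ and $\{v=0\}$}.\label{down}
\end{align}
In (\ref{down}) we used that $f$ and $g$ have the same tangent lines at $0$ and $\alpha$.

\step{2.} In case (b), the characteristic of $w$ from $(s,X)$ runs between the lines
$\{v=\alpha\}$ and $\{v=0\}$. On these three lines, from left to right, $D$ has the signs
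$-,+,-$. Being concave, $D(t,\cdot)$ has exactly two zeros. Both lie inside the cone
$\{0<v<\alpha\}$, and $D_x=v-w$ is positive at the first and negative at the second. They are
$\mathcal C^1$ by the implicit function theorem.

\step{3.} In case (a), let first $v$ be steep and $w$ flat. Since $D_x(s,X)<0$, the function
$D(s,\cdot)$ is positive at some $X'<X$ and negative to the right of $X$. By
(\ref{up})--(\ref{down}), $D$ stays positive on the characteristic of $w$ from $X'$, and
negative on $\{v=0\}$. So these lines do not meet, and between them $D(t,\cdot)$ has exactly one
zero. There $v>0$ and $D_x<0$, and we conclude as before. If $v$ is flat and $w$ is steep,
argue symmetrically with $-D$ and the line $\{w=\alpha\}$.

There remains the classical case of a single flux $F$. Here $D_t+\sigma D_x=0$, where
$\sigma\doteq\int_0^1F'\bigl(v+r(w-v)\bigr)\,dr$ is Lipschitz in $x$. Thus $D$ is transported by an
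increasing bi-Lipschitz flow, and on the trajectory $y(t)$ from $X$ we keep $D=0$, $D_x<0$. It
follows that $F'(v)>\dot y>F'(w)$. Hence $v$ does not decrease and $w$ does not increase along $y$,
and both stay in $]0,\alpha[$. \eop

\noindent{\bf Proof of Theorem~\ref{t1}. 1.} Suppose $u(s,\cdot)\in\cS$ is given, and assign to
each cell its branch. If a spike is due at time $s$, insert the branch (\ref{fan}) at $X_j$ and at
its translates. Let $s^*>s$ be the first time which is one of the $t_i$, or at which a steep branch
reaches the slope $-\delta$. Join neighboring branches along the curves of Lemma~\ref{l2}, up to
the first time $s'\in\,]s,s^*]$ when two curves meet, or up to $s'=s^*$ if none do.

By (\ref{Ddot}) this gives a periodic weak solution, whose mean is therefore $u_0$. Its jumps are
upward, with states in $]0,\alpha[$. This is also true at time $s'$, where colliding jumps add up.
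By Lemma~\ref{l1} the constant extensions never appear in a flat cell. Hence $u(t,\cdot)$ is
$\mathcal C^1$ there, and by (\ref{ric}) its slope is $>-\delta$ (or identically zero, if
$\delta=0$). So $u(t,\cdot)\in\cS$ for $s<t\leq s'$, and we can restart at $s'$.

Between consecutive times $t_j$, every restart removes a cell or turns a steep cell into a flat
one. There are thus finitely many restarts on bounded time intervals, and the solution is global.

\step{2.} By continuity in time, uniqueness follows if any solution $u$ agrees, for a short time
after any $s\geq0$, with the one built in step~1 from $u(s,\cdot)$.

By continuity, a cell which is steep at some time is steep at nearby times. While it is steep,
its slope $m$ obeys $\dot m=\beta m^2>0$, so a flat cell cannot become steep. Each cell therefore
keeps its type for a short time after $s$. In a steep cell, $u$ is an affine solution of
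$u_t+g(u)_x=0$, determined by its initial coefficients or by (\ref{fan}). In a flat cell, $u$ is
determined by characteristics, thanks to Lemma~\ref{l1}. In both cases $u$ equals the branch of
the cell. By (\ref{Ddot}), each shock then lies in the set $\{D=0\}$. It must be the curve given by
Lemma~\ref{l2}: in case (a) because $D_x(s,X)\neq0$, and in case (b) because there are no other
zeros. \eop

\begin{remark}{\rm
The proof only uses that spikes are inserted inside flat cells. It thus also covers the variant in
\cite[Section~3]{BK}, where $\delta=0$ and spikes arise in constant cells.}
\end{remark}

\begin{remark}\label{r2}{\rm
The definition of weak solution in \cite{BK} allows any flux between $g$ and $f$ where
$u_x=-\delta$, while the construction there switches to $f$ at once. Some such convention is
needed for uniqueness. If $\delta L>0$ is small, the first spike in a constant state fills the
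whole period before its slope reaches $-\delta$. When the slope reaches $-\delta$, the profile is a
sawtooth with $|u-u_0|\leq\delta L/2$, and on this range some constant lies between $g$ and $f$.
With that constant as its flux, the sawtooth could remain stationary forever.}
\end{remark}

\section{The effect of an isolated spike}\label{s3}

From now on $\delta>0$. By (\ref{fan}), a spike stays steep for a time $\htau\doteq1/(\beta\delta)$,
unless it disappears earlier. Write $\ell\doteq\ell_{u_0}$ and $\kappa\doteq\kappa(u_0)$. Choose
$\ve>0$ such that
\begin{equation}\label{eps}
\ve<\delta L,\qquad \tfrac12\|f''\|_\infty\,\ve^2<\kappa,\qquad L\ve<\kappa\htau,
\end{equation}
and set
\[
T_0\doteq\frac L{\beta^*\ve}>\htau,\qquad\qquad T\doteq2T_0+1.
\]
If $t\geq T_0$ and no spike is inserted during $]t-T_0,t[$, we have the Oleinik-type bounds
\begin{equation}\label{ole}
u_x(t,\cdot)\geq-\ve/L>-\delta,\qquad\qquad|u(t,\cdot)-u_0|\leq\ve.
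\end{equation}
For the first, integrate (\ref{ric}) backward: along a characteristic while the cell is flat, and
for the common slope of the cell while it is steep. The second follows because $u(t,\cdot)$ has
mean $u_0$ and its total decrease over a period is at most $\ve$.

\begin{lemma}\label{l3}
Assume that $t_1\in[T_0,T_0+1]$, that $t_2>T$, and that $X_1$ is not a jump point of
$u(t_1,\cdot)$. Then $u(T,\cdot)$ has one jump per period. It depends only on $(t_1,X_1)$, and
not on $\bar u\in\cS$.
\end{lemma}

\noindent{\bf Proof. 1.} Let $W$ be a Lipschitz function, $L$-periodic in $x$, such that
\[
W_x=u-u_0,\qquad W_t=f(u_0)-F(u),
\]
and set $M\doteq\max W(t_1,\cdot)$. The bounds (\ref{ole}) hold at $t=t_1$ and at $t=T$. At both
times the oscillation of $W$ is therefore at most $L\ve/2$.

At time $t_1$ all cells are flat, and a spike is inserted. For $t>t_1$, call a cell {\it old} if
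it is not the spike or one of its translates. By Lemma~\ref{l1}, each point of an old cell is joined
to time $t_1$ by a characteristic. Along it $u$ is constant and $\dot W=f(u_0)-\ell_u(u_0)\leq0$.
Hence
\begin{equation}\label{old}
|u-u_0|\leq\ve\quad\text{and}\quad W\leq M\qquad\text{in old cells.}
\end{equation}

\step{2.} Suppose that an old cell is still present at time $T$. By periodicity, both neighbors of
the spike are then old, as long as the spike exists. For $t_1<t<t_1+\htau$, let $y(t)$ be an
endpoint of the spike, with inner state $q$ and outer state $p$. By the Rankine--Hugoniot condition,
(\ref{gap}), (\ref{eps}) and (\ref{old}),
\[
\bigl(\dot y-f'(u_0)\bigr)(p-q)=\bigl[\ell(q)-g(q)\bigr]-\bigl[\ell(p)-f(p)\bigr]
\geq\kappa-\tfrac12\|f''\|_\infty\,\ve^2>0.
\]
Since jumps are upward, the right endpoint has speed $>f'(u_0)$ and the left one has speed
$<f'(u_0)$. So the spike survives up to time $t_1+\htau$, and contains the line
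$\gamma(t)\doteq X_1+f'(u_0)(t-t_1)$.

\step{3.} Almost everywhere we have
\[
W_t+f'(u_0)W_x=\ell(u)-F(u)\geq0,
\]
and in a steep cell this quantity is at least $\kappa$. Hence $W$ never decreases along $\gamma$,
and it gains at least $\kappa\htau$ during $[t_1,t_1+\htau]$. Using the oscillation bound twice,
\[
\min W(T,\cdot)\geq W(T,\gamma(T))-\frac{L\ve}2\geq W(t_1,X_1)+\kappa\htau-\frac{L\ve}2
\geq M+\kappa\htau-L\ve>M.
\]
This contradicts (\ref{old}).

\step{4.} No old cell is left at time $T$, so the spike occupies a full period $]y,y+L[$. Trace
the characteristics back to time $t_1+\htau$ and use (\ref{fan}). On this interval we find
$u(T,x)=R(x-X_1)$, where $R$ is the inverse of the strictly decreasing map
\[
p\ \mapsto\ \htau\,g'(p)+(T-t_1-\htau)f'(p),\qquad p\in[0,\alpha].
\]
Since $R$ is strictly decreasing, the condition $\int_y^{y+L}R(x-X_1)\,dx=Lu_0$ determines $y$.
\eop

\section{Ergodicity}\label{s4}

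Let now $(t_j,X_j)$ be random, as in the Introduction, and give $\cS$ the Borel $\sigma$-algebra
of the $\mathbf L^1$ distance. The one-sided limits and jump points of a profile are measurable
functions of it. So are the branches, zeros and meeting times used at each restart. Hence
$u(t,\cdot)$ depends measurably on the data. By uniqueness and the independence of Poisson
increments, it is a Markov process. Call $P_t$ its transition kernels. Let $V(w)$ be the total
variation of $w$ over one period, and set
\[
\|\vp\|_V\doteq\sup_{w\in\cS}\frac{|\vp(w)|}{1+V(w)}\,,\qquad
\eta\doteq\lambda e^{-\lambda T},\qquad K\doteq2\delta L+2\alpha\lambda\htau.
\]

\begin{theorem}\label{t2}
Let {\bf (A1)} hold and let $\delta>0$. There is a probability measure $\nu$ on $\cS$ such that
\begin{equation}\label{doe}
P_tV(w)\leq K,\qquad P_t(w,\cdot)\geq\eta\,\nu\qquad\text{for all }w\in\cS,\ t\geq T.
\end{equation}
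The process has a stationary distribution $\mu_*$, and this is the only invariant probability
measure of each $P_t$, $t>0$. For every probability measure $\mu$, in the total variation norm,
\begin{equation}\label{mix}
\|\mu P_t-\mu_*\|\leq2(1-\eta)^{\lfloor t/T\rfloor}\qquad\text{for all }t\geq0.
\end{equation}
For every measurable $\vp$ with $\|\vp\|_V<\infty$ and every $t\geq T$,
\begin{equation}\label{wmix}
\sup_{w\in\cS}\bigl|P_t\vp(w)-\mu_*(\vp)\bigr|\leq
2(1+K)(1-\eta)^{\lfloor t/T\rfloor-1}\,\|\vp-\mu_*(\vp)\|_V.
\end{equation}
\end{theorem}

The bounds (\ref{doe}) imply the Harris conditions (C1)--(C2) of \cite{BK} for every time step
$\geq T$. Together with (\ref{wmix}) they give Theorem~8.2 of that paper, and (\ref{mix}) gives
its Theorem~8.3.

\medskip
\noindent{\bf Proof. 1.} The total variation of a periodic function is twice its total decrease.
Over one period the flat cells contribute at most $\delta L$ to this decrease, and each steep cell
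at most $\alpha$. No cell stays steep for longer than $\htau$, and steep cells are never split.
For $t\geq\htau$ we thus have
\[
V\bigl(u(t,\cdot)\bigr)\leq2\delta L+2\alpha\cdot\#\{j\,;\ t-\htau<t_j<t\}.
\]
Taking expectations gives $P_tV\leq K$.

\step{2.} The event $\{t_1\in[T_0,T_0+1],\ t_2>T\}$ has probability $\eta$. For any given initial
profile, $X_1$ almost surely misses the finitely many jumps of $u(t_1,\cdot)$ in $[0,L]$. By
Lemma~\ref{l3}, the law $\nu$ of $u(T,\cdot)$ conditioned on this event does not depend on the
initial profile. Hence $P_T(w,\cdot)\geq\eta\nu$ for all $w$, and the same holds for
$P_t=P_{t-T}P_T$.

\step{3.} We finish with Doeblin's classical argument (see \cite[Chapter~16]{MT}). Write
$P_T=\eta\nu+(1-\eta)Q$, where $Q$ is a Markov kernel. The term $\eta\nu$ cancels on differences of
probability measures, so
\[
\|\mu P_t-\mu'P_t\|\leq2(1-\eta)^{\lfloor t/T\rfloor}.
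\]
Taking $\mu'=\mu P_s$ with $s\geq0$ arbitrary, we see that $\mu P_t$ is Cauchy as $t\to\infty$. Its
limit $\mu_*$ is stationary. Taking $\mu'=\mu_*$ gives (\ref{mix}), and hence uniqueness.

By step 1, $\mu_*(V)\leq K$. Set $\psi\doteq\vp-\mu_*(\vp)$. The function $P_T\psi$ is bounded by
$(1+K)\|\psi\|_V$ and has zero mean under $\mu_*$. Integrating it against
$P_{t-T}(w,\cdot)-\mu_*$ and using (\ref{mix}), we obtain (\ref{wmix}). \eop

\section{Concluding remarks}\label{s5}

Both theorems rest on (\ref{gap}): the tangent to $f$ at an interior point lies strictly above the
graph of $g$. In Lemma~\ref{l2} this makes a spike open up. In Lemma~\ref{l3} it makes the spike
rise above all that was there before. The constants $T,\eta,K$ are explicit, but no attempt was
made to optimize them.

The paper \cite{BK} also estimates the number of shocks and the average speed and acceleration of
cars, and it bounds the mean and variance of the total variation independently of $\delta$. Those
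estimates are not needed for the two theorems, and we have not revisited them.

\end{document}
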